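\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\cof}{cof}

\title{Sharp conditions for cell sorting and engulfment,\\ and the multiphase Hele--Shaw limit for general interaction kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
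\maketitle

\begin{abstract}
We study the short-range limit of $N$ cell populations that interact through nonlocal forces and a common pressure. For the Patlak--Keller--Segel (PKS) kernel and a positive semidefinite interaction matrix, Jang and Mellet proved that the energy $\Gamma$-converges to a multiphase perimeter. We replace semidefiniteness by an explicit condition that is necessary and sufficient. We also compute the $\Gamma$-limit on partitions for every even symmetric matrix of integrable kernels with finite first moment, with no condition on sign or shape.

For two species in the PKS model we determine the whole phase diagram. Partial and full engulfment are separated by a single threshold, as Jang and Mellet conjectured, and we give it in closed form.

Finally, under the usual energy convergence assumption, we derive the multiphase Hele--Shaw flow for general kernels, a problem they left open.
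\end{abstract}

\noindent\textbf{MSC codes.} 35A15, 49J45, 76D27, 92C17.

\section{Introduction}

\subsection{The multispecies model}
Let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded domain, and let $f_m(s)=s^m/(m-1)$ with $m>2$. We consider densities $u=(u_1,\dots,u_N)\in\R^N_+:=[0,\infty)^N$, with total density $\rho=\sum_iu_i$, that solve
\begin{equation}\label{eq:pde}
\eps\,\partial_tu_i-\dv\big(u_i\nabla f_m'(\rho)\big)+\dv\big(u_i\nabla(\cK_\eps u)_i\big)=0\qquad\text{in }\Omega\times(0,T)
\end{equation}
with no-flux boundary conditions. Two kinds of interaction will be treated together.
\begin{description}
\item[Model (N).] $\cK_\eps u=A\phi$, where $A$ is a symmetric matrix, $\phi-\eps^2\Delta\phi=u$ in $\Omega$, and $\partial_n\phi=0$ on $\partial\Omega$. We put $\cO=\Omega$ and $K=AG$, where $G-\Delta G=\delta_0$ in $\R^d$.
\item[Model (K).] $\cK_\eps u=K_\eps*u$, where $u$ is extended by zero and $K_\eps=\eps^{-d}K(\cdot/\eps)$. The kernel $K$ is an even function with values in the symmetric matrices, and $\int(1+|z|)|K|\,dz<\infty$. We put $\cO=\R^d$ and $A=\int K$.
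\end{description}
Model (N) is the PKS system of Jang and Mellet \cite{JM}. Their parameter $\sigma$ has been set to $1$ by rescaling. They assume that $A$ is positive semidefinite with distinct nonzero columns. They then prove $\Gamma$-convergence of the energy, classify part of the two-species regimes, and obtain a conditional Hele--Shaw limit. We remove the restrictions on the matrix and on the kernel, and we complete the classification.

\subsection{Main assumptions}
Write $A=(\alpha_{ij})$ and set
\[
q=\frac{m-1}{m-2},\quad \theta_i=\Big(\frac{\alpha_{ii}}2\Big)^{q-1},\quad a_i=\frac1q\Big(\frac{\alpha_{ii}}2\Big)^{q},\quad \zeta_0=0,\quad\zeta_i=\theta_ie_i,\quad Z=\{\zeta_0,\dots,\zeta_N\}.
\]
As in \cite{JM}, we always assume that $\alpha_{ii}>0$ and that the masses $m_i>0$ satisfy $\sum_im_i/\theta_i<|\Omega|$. The energy is
\[
\cJ_\eps(u)=\frac1\eps\int_\cO F(u)-\frac12u\cdot\cK_\eps u\,dx,\qquad F(u)=f_m(\rho)+a\cdot u.
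\]
We let $\cE^\eps(u)=\cJ_\eps(u)$ if $u\in L^m(\Omega;\R^N_+)$ and $\int u_i=m_i$ for all $i$, and $\cE^\eps(u)=+\infty$ otherwise.

For a probability vector $\lambda\in\R^N_+$, let $t(\lambda)=(\sum_i\lambda_i\alpha_{ii}^q)^{1/q}$. The \emph{sorting condition} is
\begin{equation}\tag{S}\label{S}
\lambda\cdot A\lambda<t(\lambda)\qquad\text{for every probability vector }\lambda\notin\{e_1,\dots,e_N\}.
\end{equation}
For the dynamics we use its nondegenerate form: for some $c>0$ and all probability vectors $\lambda$,
\begin{equation}\tag{S$_+$}\label{S+}
t(\lambda)-\lambda\cdot A\lambda\ge c\sum_{i<j}\lambda_i\lambda_j .
\end{equation}

Let $\cJ^K_\eps$ denote the energy of model (K), evaluated on compactly supported $u\in L^m(\R^d;\R^N_+)$. Let $A^0=\operatorname{diag}(\alpha_{ii})$ and $K^0=A^0G$. We call $K$ \emph{stable} if $\cJ_1^K\ge0$, and \emph{strictly stable} if $\cJ_1^K\ge c\,\cJ_1^{K^0}$ for some $c>0$. By scaling, these inequalities then hold for every $\eps$. Examples are given in Section \ref{sec:kernels}.

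\subsection{Main results}
Set $W(u)=F(u)-\frac12u\cdot Au$ and $\delta_hu=u(\cdot+h)-u$. Then $\cJ^K_\eps(u)=\int_{\R^d}\mathsf e_\eps[u]$, where
\[
\mathsf e_\eps[u](x)=\frac1\eps\Big(W(u(x))+\frac14\int\delta_{\eps z}u(x)\cdot K(z)\,\delta_{\eps z}u(x)\,dz\Big).
\]
This density need not have a sign.

Let $\nu$ be a unit vector and $0\le i,j\le N$, with $i=j$ allowed. Let $u^\nu_{ij}$ equal $\zeta_i$ on $\{x\cdot\nu<0\}$ and $\zeta_j$ on $\{x\cdot\nu>0\}$. An \emph{$(i,j,\nu)$-profile} is a bounded function $U:\R^d\to\R^N_+$ that is periodic under a cubic lattice of $\nu^\perp$ and equals $u^\nu_{ij}$ outside a slab $\{|x\cdot\nu|\le L\}$. If $\Gamma\subset\nu^\perp$ is a period cell, define
\begin{equation}\label{eq:cell}
\langle g\rangle=\frac1{\cH^{d-1}(\Gamma)}\int_{\Gamma+\R\nu}g\,dx,\qquad I(U)=\langle\mathsf e_1[U]\rangle,\qquad\sigma_{ij}(\nu)=\inf_UI(U).
\end{equation}
We extend $\sigma_{ij}$ to $\R^d$ by $1$-homogeneity. For radial $K$ it is constant on the sphere, and we denote the constant by $\sigma_{ij}$ too.

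For $u\in BV(\cO;Z)$, let $E_i=\{u=\zeta_i\}$ and $\Sigma_{ij}=\partial^*E_i\cap\partial^*E_j\cap\cO$. Let $\nu_{ij}$ be the normal pointing into $E_j$, and set
\[
\cJ_0(u)=\sum_{0\le i<j\le N}\int_{\Sigma_{ij}}\sigma_{ij}(\nu_{ij})\,d\cH^{d-1}.
\]
Let $\cF$ be the set of those $u$ that vanish outside $\Omega$ and have masses $m_i$. We put $\cE^0=\cJ_0$ on $\cF$ and $\cE^0=+\infty$ elsewhere. In model (K) the exterior of $\Omega$ thus counts as vacuum. Our coefficients are twice those of \cite{JM}, where the sum runs over ordered pairs. All $\Gamma$-limits are taken in $L^1(\Omega)^N$.

\begin{theorem}\label{thm:N}
Consider model (N). The energies $\cE^\eps$ $\Gamma$-converge to a functional that is finite on $\cF$ and $+\infty$ elsewhere if and only if \eqref{S} holds. In that case the limit is $\cE^0$, we have $\sigma_{ij}>0$ for $i\ne j$, and sequences of bounded energy with $\eps\to0$ are precompact in $L^1$. If $\lambda\cdot A\lambda>t(\lambda)$ for some $\lambda$, the $\Gamma$-limit is $-\infty$ on $\cF$.
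\end{theorem}

\begin{theorem}\label{thm:K}
Consider model (K).
\begin{enumerate}
\item If $K$ is stable, the $\Gamma$-limit of $\cE^\eps$ exists at every $u\in\cF$ and equals $\cE^0(u)$. The functions $\sigma_{ij}$ are nonnegative and convex, and $\sigma_{ij}\le\sigma_{ik}+\sigma_{kj}$.
\item If $K$ is not stable, the $\Gamma$-limit is $-\infty$ on $\cF$.
\item If $K$ is strictly stable, then $\sigma_{ij}(\nu)\ge c|\nu|$ for $i\neq j$ and some $c>0$. Moreover, sequences of bounded energy with $\eps\to0$ are precompact in $L^1$, and $\cE^\eps$ $\Gamma$-converges to $\cE^0$ on all of $L^1(\Omega)^N$.
\end{enumerate}
\end{theorem}

The next result lists all the regimes of the two-species PKS model.

\begin{theorem}\label{thm:DAH}
Consider model (N) with $A=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix}$ and $\alpha>\beta>0$. Set
\[
D=\frac{\alpha^q-\beta^q}{q\beta^{q-1}},\qquad
\gamma_c=\beta+\frac D2-\sqrt{\Big(\beta+\frac D2\Big)^2-\alpha\beta},\qquad
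\gamma_*=\alpha-\frac{\alpha^q-\beta^q}{2q\alpha^{q-1}}.
\]
Then $0<\gamma_c<\beta<\frac{\alpha+\beta}2<\gamma_*$, and \eqref{S} holds if and only if $\gamma\le\gamma_*$. Moreover:
\begin{enumerate}
\item (Complete sorting) If $\gamma\le0$, then $\sigma_{12}=\sigma_{01}+\sigma_{02}$.
\item (Partial engulfment) If $0<\gamma<\gamma_c$, all three triangle inequalities are strict.
\item (Full engulfment) If $\gamma_c\le\gamma\le\gamma_*$, then $\sigma_{01}=\sigma_{02}+\sigma_{12}$.
\item (Mixing) If $\gamma>\gamma_*$, then $W<0$ at a mixed state and the $\Gamma$-limit is $-\infty$ on $\cF$.
\end{enumerate}
If $\alpha=\beta$, then \eqref{S} means $\gamma<\beta$, and (i), (ii), (iv) hold with $\gamma_c=\gamma_*=\beta$.
\end{theorem}

For the evolution we use the notion of solution of \cite[Theorem A.1]{JM}. A \emph{weak solution} of \eqref{eq:pde} is a weakly continuous map $u:[0,T]\to L^m(\Omega;\R^N_+)$, together with fluxes $j_i$, that has three properties. First, $\partial_tu_i+\dv j_i=0$ holds weakly with no-flux boundary conditions. Second, $j=\sum_ij_i$ satisfies
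\begin{equation}\label{eq:flux}
\eps\int_0^T\!\!\int_\Omega j\cdot\xi=\int_0^T\!\!\int_\Omega\rho^m\dv\xi+u\cdot(\xi\cdot\nabla)\cK_\eps u
\end{equation}
for all smooth fields $\xi$ tangent to $\partial\Omega$. Third, for all $t$,
\begin{equation}\label{eq:diss}
\cE^\eps(u(t))+\frac12\sum_i\int_0^t\!\!\int_\Omega\frac{|j_i|^2}{u_i}\le\cE^\eps(u(0)).
\end{equation}
Our theorem concerns any family of such solutions, and we do not discuss their construction.

\begin{theorem}\label{thm:flow}
In model (N), assume \eqref{S+}. In model (K), assume that $K\in W^{1,1}$ is strictly stable and
\[
\|K\|_*:=\int(1+|z|)|K|+(1+|z|)^2|\nabla K|\,dz<\infty.
\]
Then $\sigma_{ij}\in C^1(\R^d\setminus\{0\})$. If $u^\eps$ are weak solutions with $\sup_\eps\cE^\eps(u^\eps(0))<\infty$, the following hold along a subsequence.
\begin{enumerate}
\item $u^\eps(t)\to u(t)\in\cF$ in $L^1$, uniformly in $t\in[0,T]$.
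\item $j_i^\eps\rightharpoonup u_iv_i$, where $\partial_tu_i+\dv(u_iv_i)=0$ with no-flux boundary conditions, and
\[
\cE^0(u(t))+\frac12\sum_i\int_0^t\!\!\int_\Omega u_i|v_i|^2\le\liminf_{\eps\to0}\cE^\eps(u^\eps(0)).
\]
\item The pressure $p^\eps=\eps^{-1}\big(\rho^\eps f_m'(\rho^\eps)+a\cdot u^\eps-u^\eps\cdot\cK_\eps u^\eps\big)$, minus its spatial mean, converges weakly$^*$ to some $p$ in $L^2(0,T;C^s(\overline\Omega)^*)$ for $0<s<1$.
\item If $\int_0^T\cE^\eps(u^\eps)\,dt\to\int_0^T\cE^0(u)\,dt$, then the limit solves the multiphase Hele--Shaw problem. That is, for all smooth $\xi$ tangent to $\partial\Omega$,
\begin{equation}\label{eq:HS}
\int_0^T\!\!\int_\Omega\sum_iu_iv_i\cdot\xi-p\dv\xi=-\int_0^T\sum_{i<j}\int_{\Sigma_{ij}}\Big(\sigma_{ij}(\nu_{ij})\dv\xi-\nu_{ij}\cdot D\xi\,\nabla\sigma_{ij}(\nu_{ij})\Big)d\cH^{d-1}dt.
\end{equation}
\end{enumerate}
\end{theorem}

For radial kernels the last integrand is $\sigma_{ij}(\dv\xi-\nu_{ij}\otimes\nu_{ij}:D\xi)$, as in \cite{JM}. The energy convergence in (iv) is assumed there too, and we do not remove it.

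\section{Motivations and related works}

\subsection{Admissible interactions}\label{sec:kernels}
Since $t(\lambda)\ge\sum_i\lambda_i\alpha_{ii}$, we have
\begin{equation}\label{eq:stein}
t(\lambda)-\lambda\cdot A\lambda\ge\sum_{i<j}(\alpha_{ii}+\alpha_{jj}-2\alpha_{ij})\lambda_i\lambda_j.
\end{equation}
So \eqref{S+} holds whenever $2\alpha_{ij}<\alpha_{ii}+\alpha_{jj}$ for all $i\ne j$. The matrices of \cite{JM} have this property, because $(e_i-e_j)\cdot A(e_i-e_j)>0$ for them. It also allows arbitrarily strong repulsion between species.

Strict stability is close to necessary. The energy is affine along each ray $K^0+s(K-K^0)$, $s\ge0$. Hence the stable kernels on the ray form an interval, and all of them, except possibly the far endpoint, are strictly stable. Proposition \ref{prop:crit} gives a Fourier criterion that allows a different kernel for each pair of species. It covers $K=Ag$ for every matrix $A$ admitted in \cite{JM} and every even probability density $g$ with finite first moment. In particular, Theorem \ref{thm:flow} answers the question about general kernels raised in \cite[Section 2.1]{JM}.

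\subsection{The Differential Adhesion Hypothesis}
The four cases of Theorem \ref{thm:DAH} are the four configurations in Steinberg's theory of cell sorting; see \cite[Section 2.2]{JM}. Theorem 1.2 of \cite{JM} treats $\gamma=0$, small $\gamma>0$, and $\beta\le\gamma\le\sqrt{\alpha\beta}$. From numerical evidence, its authors predict a single engulfment threshold that lies strictly below $\beta$, increases with $m$, and tends to $\beta$ as $m\to\infty$. All of this follows from our formula, because $D=\int_\beta^\alpha(s/\beta)^{1/(m-2)}ds$ decreases to $\alpha-\beta$ as $m\to\infty$.

For their example $m=4$, $\alpha=4$, $\beta=1$, we find $\gamma_c=2/3$ and $\gamma_*=17/6$. Their computation places $\gamma_c$ between $0.6$ and $0.7$. For larger $m$, some of their numerical intervals lie slightly above the exact value. For instance, $m=10$ gives $\gamma_c\approx0.901$, against $[0.92,0.94]$.

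\subsection{Brief review of the literature}
The closest work is \cite{JM}, which builds on the one-species analysis of Mellet \cite{M}. There a square root of $A$ reduces the problem to Baldo's theorem \cite{B}. This reduction requires both semidefiniteness and the PKS kernel.

For one species and nonnegative kernels, $\Gamma$-convergence goes back to Alberti and Bellettini \cite{AB}. Nonlocal energies of partitions with nonnegative interactions are treated in \cite{GM,AFL}, and lattice spin systems in \cite{AG}. We use periodic profiles and sharp cutting and pasting in the manner of \cite{AB}. The additional difficulty here is that the energy density has no sign and is not known to be bounded in $L^1$. Our use of Jensen's inequality in Lemma \ref{lem:heat} is inspired by the theory of Kac potentials \cite{GP}.

That convergence of energies implies convergence of first variations was shown by Luckhaus and Modica \cite{LM} for local energies. For nonlocal energies it was known for special kernels, notably the Gaussian \cite{LO} and the PKS kernel; see \cite[Section 8]{KMW}. We deduce it from the liminf inequality and uniform differentiability, in the way one classically differentiates limits of convex functions. An exact wetting threshold for a different two-component model appears in \cite{PR}.

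\section{Preliminaries}

\subsection{Notations and definitions}
Constants $c,C>0$ may depend on the data and on uniform $L^\infty$ bounds, but not on $\eps\in(0,1)$. We write $W^0$ for the potential associated with $A^0$, and $\cJ_0(u;O)$ for the part of $\cJ_0(u)$ carried by a set $O$. A cube of side $r$ centered at $x$ is denoted by $Q_r(x)$.

Let $P_\tau$ be the heat semigroup on $\R^d$, and $P^\Omega_\tau$ the Neumann heat semigroup on $\Omega$. We use two standard facts. First, $\|\nabla P^\Omega_\tau g\|_\infty\le C\tau^{-1/2}\|g\|_\infty$ for $\tau\le1$. Second, the kernel of $P_\tau^\Omega$ is at most $C(1+\tau^{-d/2})e^{-|x-y|^2/(C\tau)}$ \cite[Section 3.2]{D}. Comparison with the caloric function $|y-x|^2+2d\tau$ also gives
\begin{equation}\label{eq:interior}
|P^\Omega_\tau g-P_\tau g|(x)\le4d\,\|g\|_\infty\,\tau\,\dist(x,\partial\Omega)^{-2}.
\end{equation}

In model (N), $\phi=\int_0^\infty e^{-s}P^\Omega_{\eps^2s}u\,ds$. Let $G^\Omega_\eps$ be the kernel of this operator. Then $\cJ_\eps(u)=\int_\Omega\mathsf e^\Omega_\eps[u]$, where
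\[
\mathsf e^\Omega_\eps[u](x)=\frac1\eps\Big(W(u(x))+\frac14\int_\Omega G^\Omega_\eps(x,y)\,(u(y)-u(x))\cdot A(u(y)-u(x))\,dy\Big).
\]
The Gaussian bound gives $G_\eps^\Omega(x,y)\le\eps^{-d}\bar G((x-y)/\eps)$ for a function $\bar G$ with $\int(1+|z|)\bar G<\infty$. Hence, for bounded $u$ and any bounded extension of it to $\R^d$,
\begin{equation}\label{eq:Ncomp}
|\mathsf e^\Omega_\eps[u]|\le\frac C\eps\Big(|W(u)|+\int\bar G(z)|\delta_{\eps z}u|^2dz\Big),\qquad
\mathsf e^\Omega_\eps[u]-\mathsf e_\eps[u]=O(\eps)\ \text{ locally uniformly in }\Omega.
\end{equation}

\subsection{The multi-well structure of the energy}

\begin{lemma}\label{lem:W}
We have $W\ge0$ if and only if $\lambda\cdot A\lambda\le t(\lambda)$ for all probability vectors $\lambda$. Condition \eqref{S} holds if and only if $W\ge0$ and $\{W=0\}=Z$. Moreover, $W^0\ge c\dist^2(\cdot,Z)$.
\end{lemma}
\begin{proof}
Let $t=t(\lambda)$ and $\theta=(t/2)^{q-1}$. Since $a\cdot\lambda=\theta^{m-1}/q$, we have for $s\ge0$
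\[
W(s\lambda)=s\Big(\frac{s^{m-1}-\theta^{m-1}}{m-1}-\theta^{m-2}(s-\theta)\Big)+\frac{s^2}2\big(t-\lambda\cdot A\lambda\big).
\]
By convexity, the first term is at least $c\min(s,|s-\theta|)^2$, and it vanishes at $s=\theta$. This gives both equivalences. For $A^0$, \eqref{eq:stein} shows that the second term is at least $cs^2\min_i|\lambda-e_i|$. The last claim follows because $\dist(s\lambda,Z)\le\min\big(s,\ |s-\theta|+C\min_i|\lambda-e_i|\big)$.
\end{proof}

The next identity takes the place of semidefiniteness.

\begin{lemma}\label{lem:heat}
In model (N), write $P=P^\Omega_{\eps^2s/2}$ and
\[
\tilde{\mathsf e}_\eps[u]=\frac1\eps\int_0^\infty e^{-s}\Big(\big[PF(u)-F(Pu)\big]+W(Pu)\Big)ds.
\]
Then $\cJ_\eps(u)=\int_\Omega\tilde{\mathsf e}_\eps[u]$, and the term in square brackets is nonnegative. The kernel $AG$ is stable if and only if $W\ge0$. Under \eqref{S+}, $W\ge cW^0$, and $\cJ_\eps$ is at least $c$ times the energy of model (N) with matrix $A^0$.
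\end{lemma}
\begin{proof}
The operator $P$ is self-adjoint and preserves integrals. Therefore $\int u\cdot A\phi=\int_0^\infty e^{-s}\int Pu\cdot APu$, which gives the identity. The bracket is nonnegative by Jensen's inequality, since $F$ is convex. The same computation in $\R^d$ shows that $W\ge0$ implies stability. Conversely, testing with a constant on a large ball shows that every stable kernel has $W\ge0$.

Under \eqref{S+} and for small $\tau>0$, the matrix $A'=A+\tau(A-A^0)$ has a nonnegative potential, by Lemma \ref{lem:W}. Its energy is then nonnegative too. The last claims follow from $(1+\tau)A=A'+\tau A^0$.
\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem:trunc}
There is $M>\max_i\theta_i$ such that, in both models,
\[
\cJ_\eps(u)\ge\cJ_\eps(u\chi_{\{|u|\le M\}})+\frac c\eps\int_{\{|u|>M\}}|u|^m.
\]
\end{lemma}
\begin{proof}
Let $u''=u\chi_{\{|u|>M\}}$ and $u'=u-u''$. The operators $\cK_\eps$ are uniformly bounded on $L^2$ and on $L^\infty$. Hence
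\[
\eps\big(\cJ_\eps(u)-\cJ_\eps(u')\big)=\int F(u'')-u''\cdot\cK_\eps u'-\tfrac12u''\cdot\cK_\eps u''\ge\int\frac{|u''|^m}{m-1}-C|u''|^2,
\]
with $C$ independent of $M$. Since $m>2$, it suffices to take $M$ large.
\end{proof}

\begin{lemma}\label{lem:transl}
Let $B$ be a positive semidefinite matrix such that $B\zeta_0,\dots,B\zeta_N$ are distinct, and set
\[
\mathcal D^B_\eps(u)=\frac1\eps\int\dist^2(u,Z)\,dx+\frac1\eps\iint G(z)\,\delta_{\eps z}u\cdot B\,\delta_{\eps z}u\,dz\,dx.
\]
If $\pi$ is a nearest point projection onto $Z$, then $\|\delta_hu\|_2^2+\|\delta_h\pi(u)\|_1\le C(\eps+|h|)\,\mathcal D^B_\eps(u)$ for all $h\in\R^d$.
\end{lemma}
\begin{proof}
We have $\|u-\pi(u)\|_2^2\le\eps\mathcal D_\eps^B$. Since $Z$ is finite, $|\delta_h\pi(u)|\le C\,\delta_h\pi(u)\cdot B\,\delta_h\pi(u)$. Also $G\ge c$ on the unit ball. So the average of $n(h)=\|\delta_h\pi(u)\|_1$ over $|h|<\eps$ is at most $C\eps\mathcal D_\eps^B$. For $|h|\le\eps/2$, averaging $n(h)\le n(h')+n(h-h')$ over $|h'|<\eps/2$ gives $n(h)\le C\eps\mathcal D^B_\eps$. Subadditivity extends the bound to all $h$, and the bound on $\delta_hu$ follows.
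\end{proof}

\begin{proposition}\label{prop:crit}
Suppose that \eqref{S+} holds and that $A-\hat K(k)\ge\min(1,|k|^2)B$ for all $k\in\R^d$, with $B$ as in Lemma \ref{lem:transl}. Then $K$ is strictly stable.
\end{proposition}
\begin{proof}
We have $1-\hat G(k)\le\min(1,|k|^2)$ and $W\ge cW^0$. Plancherel's formula then gives $\cJ_1^K\ge c\int W^0+c\,\mathcal D_1^B$. By Lemma \ref{lem:transl}, the right-hand side controls $\cJ_1^{K^0}$.
\end{proof}

For $K=Ag$ as in Section \ref{sec:kernels}, one can take $B=cA$. Indeed, $1-\hat g(k)\ge c\min(1,|k|^2)$, and the vectors $A\zeta_i$ are distinct by \cite[Proposition 3.3]{JM}.

\begin{proposition}\label{prop:comp}
Assume \eqref{S} in model (N), or strict stability in model (K). Let $u_\eps\in L^m(\Omega;\R_+^N)$ have bounded energies $\cJ_\eps(u_\eps)$ as $\eps\to0$. Then a subsequence converges in $L^1$ to some $u\in BV(\cO;Z)$, and along it $|Du|(\cO)\le C\liminf\cJ_\eps(u_\eps)$.
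\end{proposition}
\begin{proof}
In model (K) we have $\mathcal D_\eps^{\rm Id}\le C\cJ_\eps$. By Lemma \ref{lem:transl}, the mollification of $\pi(u_\eps)$ at scale $\eps$ has total variation at most $C\cJ_\eps(u_\eps)$, and its $L^1$ distance to $u_\eps$ tends to zero. The claim follows.

In model (N), Lemma \ref{lem:trunc} lets us assume $|u_\eps|\le M$. By Lemma \ref{lem:heat}, there is $s_\eps\in(1,2)$ such that $v_\eps=P^\Omega_{\eps^2s_\eps/2}u_\eps$ satisfies
\[
\int_\Omega\big(F(u_\eps)-F(v_\eps)\big)+\int_\Omega W(v_\eps)\le C\eps\cJ_\eps(u_\eps),
\]
and both integrals are nonnegative. Let $\Pi:\R^N\to\R^N$ be smooth and equal to $\zeta_i$ near each $\zeta_i$. By Lemma \ref{lem:W}, $|D\Pi|\le CW$ on $\R^N_+\cap\{|v|\le M\}$. Since $|\nabla v_\eps|\le C/\eps$, we get $\int|\nabla\Pi(v_\eps)|\le C\cJ_\eps(u_\eps)$. Also $\dist(v_\eps,Z)\to0$ in measure. So a subsequence of $v_\eps$ converges in $L^1$ to some $u\in BV(\Omega;Z)$ with the stated bound.

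Now $u_\eps-v_\eps\rightharpoonup0$, so $u_\eps\rightharpoonup u$. Moreover $\int F(u_\eps)\to\int F(u)$. The total densities therefore converge weakly and with their $L^m$ norms, hence strongly. Each component $u_{\eps,i}$ is nonnegative, so it tends to zero in $L^1(\Omega\setminus E_i)$. Together these facts give $u_\eps\to u$ in $L^1$.
\end{proof}

\section{The $\Gamma$-convergence of the energy}

\subsection{Auxiliary results}
We first insert profiles along flat pieces of interface. No stability is needed for this.

\begin{lemma}\label{lem:paste}
Let $v\in BV(\cO;Z)$ vanish outside $\Omega$. Let $T_1,\dots,T_n\subset\Omega$ be disjoint closed $(d-1)$-dimensional cubes with centers $x_k$ and normals $\nu_k$. Suppose that $v=u^{\nu_k}_{i_kj_k}(\cdot-x_k)$ near $T_k$, where $i_k=j_k$ is allowed. Let $U_k$ be an $(i_k,j_k,\nu_k)$-profile. Then there are uniformly bounded $v_\eps$, equal to $v$ outside an $O(\eps)$-neighborhood of $\bigcup T_k$, such that
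\[
\limsup_{\eps\to0}\cJ_\eps(v_\eps)\le\sum_kI(U_k)\,\cH^{d-1}(T_k)+C|Dv|\Big(\cO\setminus\bigcup_kT_k\Big).
\]
The constant $C$ does not depend on $v$, on the $T_k$, or on the $U_k$.
\end{lemma}
\begin{proof}
In model (N), first extend $v$ to a function in $BV(\R^d;\R^N)$ that is bounded by $\max\theta_i$ and satisfies $|Dv|(\partial\Omega)=0$ \cite[Proposition 3.21]{AFP}. Choose disjoint prisms $R_k=T_k+[-\eta,\eta]\nu_k\subset\Omega$ near which $v$ is still planar. Let $L$ be a common slab half-width for the profiles. Set $v_\eps=U_k((\cdot-x_k)/\eps)$ on $T_k+[-L\eps,L\eps]\nu_k$, and $v_\eps=v$ elsewhere.

We have $\|\delta_{\eps z}v_\eps\|_2^2\le C'\eps(1+|z|)$ with $C'$ independent of $\eps$ and $z$. By dominated convergence, we may therefore argue for fixed $z$. Discard a set of measure $O(\eps^2)$ around the relative boundaries of the $T_k$. Then $\delta_{\eps z}v_\eps$ equals the increment of the rescaled profile on $R_k$, and equals $\delta_{\eps z}v$ on $R=\cO\setminus\bigcup R_k$.

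By periodicity, $\int_{R_k}\mathsf e_\eps[v_\eps]\to I(U_k)\cH^{d-1}(T_k)$. On $R$ we have $W(v_\eps)=0$ and
\[
\limsup_{\eps\to0}\frac1\eps\int_R|\delta_{\eps z}v|^2\le C|z|\,|Dv|(\overline R)=C|z|\,|Dv|\Big(\cO\setminus\bigcup T_k\Big).
\]
This proves the lemma in model (K). In model (N) we use \eqref{eq:Ncomp} in addition.
\end{proof}

\begin{proposition}\label{prop:sigma}
The functions $\sigma_{ij}$ are upper semicontinuous and bounded above on the sphere. Moreover:
\begin{enumerate}
\item If $K$ is stable, then $\sigma_{ij}\ge0$ for all $i,j$. In addition, $\int\mathsf e_\eps[v]\ge0$ for every bounded $v:\R^d\to\R_+^N$ that equals some $\zeta_i$ outside a compact set.
\item If $K$ is not stable, then $\sigma_{00}(\nu)<0$ for every unit vector $\nu$.
\item Under the hypotheses of Proposition \ref{prop:comp}, $\sigma_{ij}\ge c$ on the sphere for $i\ne j$.
\end{enumerate}
\end{proposition}
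\begin{proof}
The profile $u_{ij}^\nu$ gives the upper bound. For a fixed profile, $\langle|\delta_zU|^2\rangle\le C(1+|z|)$. Rotations act continuously on $L^1((1+|z|)dz)$, so $I$ varies continuously when $U$ is rotated. This gives upper semicontinuity.

Let $U$ be an $(i,j,\nu)$-profile. Its reflection $U(-\cdot)$ is a $(j,i,\nu)$-profile with the same energy. Slice a cube of side $r$ inside $\Omega$ into $n+1$ layers orthogonal to $\nu$. Fill them alternately with $\zeta_i$ and $\zeta_j$, and put vacuum outside. Apply Lemma \ref{lem:paste} with the $T_k$ exhausting the $n$ inner interfaces. The resulting upper bound is $(nI(U)+C)r^{d-1}$. If $K$ is stable, this bound is nonnegative. In case (iii) it is at least $cnr^{d-1}$, by Proposition \ref{prop:comp}. Letting $n\to\infty$ gives (iii) and the first part of (i).

Finally, let $v=\zeta_i+g$ with $g$ bounded and compactly supported. Let $U_L=\zeta_i+\sum_ng(\cdot-n)$, where $n$ runs over a cubic lattice of $\nu^\perp$ of large spacing $L$. Expanding the quadratic term gives
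\[
L^{d-1}I(U_L)=\int\mathsf e_1[v]+O\Big(\int_{|z|>L/2}|K|\Big).
\]
This proves the rest of (i). It also proves (ii), since by Lemma \ref{lem:trunc} an unstable kernel admits a bounded configuration of negative energy.
\end{proof}

The same covering will serve for both bounds.

\begin{lemma}\label{lem:cover}
Let $K$ be stable, let $O$ be open, and let $u\in BV(O;Z)$. For $0<\delta<1/2$ there are finitely many disjoint closed cubes $Q^k\subset O$ with the following properties. The cube $Q^k$ has side $r_k<\delta$, center $x_k\in\Sigma_{i_kj_k}$, and a face orthogonal to $\nu_k=\nu_{i_kj_k}(x_k)$. Let $u^k=u^{\nu_k}_{i_kj_k}(\cdot-x_k)$, and let $\tilde Q^k$ be the concentric cube of side $(1-\delta)r_k$. Then $\sum r_k^{d-1}\le C_u$ and
\begin{gather*}
\frac1{r_k}\int_{Q^k}|u-u^k|\,dx+\int_{\partial Q^k}|u-u^k|\,d\cH^{d-1}\le\delta^2r_k^{d-1},\qquad|Du|(\partial Q^k)=0,\\
|Du|\Big(O\setminus\bigcup\tilde Q^k\Big)+\Big|\cJ_0(u;O)-\sum\sigma_{i_kj_k}(\nu_k)\,r_k^{d-1}\Big|\le C_u\delta.
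\end{gather*}
\end{lemma}
\begin{proof}
At $\cH^{d-1}$-almost every $x\in\Sigma_{ij}$, cubes oriented by $\nu=\nu_{ij}(x)$ satisfy, as $r\to0$,
\[
r^{-d}\!\int_{Q_r(x)}\!|u-u^\nu_{ij}(\cdot-x)|\to0,\qquad r^{1-d}|Du|(Q_r(x))\to|\zeta_i-\zeta_j|,\qquad r^{1-d}\cJ_0(u;Q_r(x))\to\sigma_{ij}(\nu).
\]
By Fubini's theorem, the first displayed line of the lemma holds for arbitrarily small $r$. For small $r$, the last two quotients are also within $\delta$ of their limits, at both scales $r$ and $(1-\delta)r$. The Vitali--Morse covering theorem (see \cite{AFP}) gives a disjoint family of such cubes that covers $|Du|$-almost all of $O$. We keep a large finite subfamily.
\end{proof}

\subsection{The liminf property}

\begin{proposition}\label{prop:liminf}
Let $K$ be stable. In either model, let $u_\eps\in L^m(\Omega;\R^N_+)$ converge in $L^1$ to $u\in BV(\cO;Z)$. Then $\liminf\cJ_\eps(u_\eps)\ge\cJ_0(u)$. No mass constraint is required.
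\end{proposition}
\begin{proof}
By Lemma \ref{lem:trunc} we may assume $|u_\eps|\le M$. Extend $u_\eps$ and $u$ by zero to $\R^d$. For compactly supported Lipschitz functions $\varphi\ge0$, set
\[
\ell(\varphi)=\liminf_{\eps\to0}\int\varphi\,\mathsf e_\eps[u_\eps].
\]

\noindent\textbf{Step 1: Cutting.} For a bounded set $S$ and a reference function $\bar u$, define
\[
X_\eps(S,\bar u)=\frac1\eps\iint_{x\in S,\ x+\eps z\notin S}|K(z)|\Big(|\delta_{\eps z}u_\eps(x)|^2+|u_\eps(x)-\bar u(x)|^2\Big)dx\,dz.
\]
Apply Proposition \ref{prop:sigma}(i) to the function equal to $u_\eps$ on $S$ and to $\zeta_i$ elsewhere. Its energy differs from $\int_S\mathsf e_\eps[u_\eps]$ only through pairs with exactly one point in $S$. Hence
\begin{equation}\label{eq:cut1}
\int_S\mathsf e_\eps[u_\eps]\ge-CX_\eps(S,\zeta_i).
\end{equation}

Next let $S$ be a cube of side $s$ with a face orthogonal to $\nu$. Translate its center to the origin, and let $\bar u=u_{ij}^\nu$. Let $g$ be the periodic extension of $(u_\eps-\bar u)\chi_S$ along $\nu^\perp$, and let $U=\bar u+g$. Then $U(\eps\,\cdot)$ is a profile, so $\int_{S+\R\nu}\mathsf e_\eps[U]\ge\sigma_{ij}(\nu)s^{d-1}$.

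Compare this integral with $\int_S\mathsf e_\eps[u_\eps]$. The potential terms agree, and so do the pairs $(x,y)$, $y=x+\eps z$, with both points in $S$. On the remaining pairs we use
\[
|U(y)-U(x)|^2\le3\big(|g(x)|^2+|g(y)|^2+|\bar u(y)-\bar u(x)|^2\big).
\]
The first term contributes at most $CX_\eps(S,\bar u)$. So does the second, after a lattice translation that brings $y$ into $S$. The pairs on which the third term is nonzero have $x$ in a set of measure at most $\eps|z|s^{d-1}$, and this measure is $O(\eps^2)$ for fixed $z$. So the third term contributes $o(1)$. We obtain, locally uniformly in $s>0$,
\begin{equation}\label{eq:cut2}
\int_S\mathsf e_\eps[u_\eps]\ge\sigma_{ij}(\nu)s^{d-1}-CX_\eps(S,\bar u)-o(1).
\end{equation}

We shall integrate these bounds over the level sets $S=\{\varphi>\tau\}$. The levels with $x\in S$ and $x+\eps z\notin S$ have measure at most $\eps|z|\Lip(\varphi)$. Also $\|\delta_{\eps z}u_\eps\|_2\to0$ for each $z$. Dominated convergence then gives
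\begin{equation}\label{eq:avg}
\limsup_{\eps\to0}\int_0^\infty X_\eps(\{\varphi>\tau\},\bar u)\,d\tau\le C\Lip(\varphi)\int_{\{\varphi>0\}}|u-\bar u|\,dx.
\end{equation}
In particular $\ell>-\infty$, and so $\ell$ is superadditive.

\medskip\noindent\textbf{Step 2: A rough bound.} We claim that
\begin{equation}\label{eq:rough}
\ell(\varphi)\ge-C\int\varphi\,d|Du|.
\end{equation}
Take a partition of unity $(\chi_k)$ with $\Lip(\chi_k)\le C/r$, subordinate to balls $B_k$ of radius $r$ with bounded overlap. Poincar\'e's inequality gives $\min_i\int_{B_k}|u-\zeta_i|\le Cr|Du|(B_k)$. By \eqref{eq:cut1} and \eqref{eq:avg},
\[
\ell(\varphi)\ge\sum_k\ell(\varphi\chi_k)\ge-C\sum_k\Big(\sup_{B_k}\varphi+r\Lip(\varphi)\Big)|Du|(B_k).
\]
Letting $r\to0$ proves \eqref{eq:rough}.

\medskip\noindent\textbf{Step 3: The sharp bound.} Suppose that $\varphi=1$ on an open set $O\subset\cO$, and take the cubes of Lemma \ref{lem:cover}. Let $\varphi_k$ equal $1$ on $\tilde Q^k$ and $0$ outside $Q^k$, with concentric cubes as level sets and $\Lip(\varphi_k)\le2/(\delta r_k)$. By \eqref{eq:cut2} and \eqref{eq:avg},
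\[
\ell(\varphi_k)\ge\big(\sigma_{i_kj_k}(\nu_k)-C\delta\big)r_k^{d-1}.
\]
Apply \eqref{eq:rough} to $\varphi-\sum\varphi_k\ge0$, add the inequalities, and let $\delta\to0$. This yields
\begin{equation}\label{eq:local}
\ell(\varphi)\ge\cJ_0(u;O)-C\int_{\R^d\setminus O}\varphi\,d|Du|.
\end{equation}
In model (K), take $O\supset\overline\Omega$. Then $\int|1-\varphi|\,|\mathsf e_\eps[u_\eps]|\le C\eps^{-1}\int_{|z|>c/\eps}|K|\to0$, which finishes the proof in that case.

\medskip\noindent\textbf{Step 4: Model (N).} Take $\varphi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on $O\Subset\Omega$. Since $W\ge0$, Lemma \ref{lem:heat} gives $\cJ_\eps(u_\eps)\ge\int\varphi\,\tilde{\mathsf e}_\eps[u_\eps]$. By \eqref{eq:interior}, replacing $P^\Omega_\tau$ by $P_\tau$ changes the right-hand side by $O(\eps)$.

Let $k_s$ be the kernel of $P_{s/2}$. We use the identity
\[
PF(u)-\tfrac12Pu\cdot APu=PW(u)+\tfrac12\big(P(u\cdot Au)-Pu\cdot APu\big).
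\]
After a change of variables, the modified right-hand side becomes
\[
\frac1\eps\int_0^\infty\!e^{-s}\!\iiint k_s(z)k_s(z')\,\varphi(y-\eps z)\Big(W(u_\eps)+\frac14\delta_{\eps(z'-z)}u_\eps\cdot A\,\delta_{\eps(z'-z)}u_\eps\Big)(y)\,dy\,dz\,dz'\,ds.
\]
Since $\int_0^\infty e^{-s}k_s*k_s\,ds=G$, replacing $\varphi(y-\eps z)$ by $\varphi(y)$ gives exactly $\int\varphi\,\mathsf e_\eps[u_\eps]$. The error in this replacement is at most
\[
C\Lip(\varphi)\int_0^\infty e^{-s}\iint|z|\,k_s(z)k_s(z')\Big(\|W(u_\eps)\|_1+\|\delta_{\eps(z'-z)}u_\eps\|_2^2\Big)dz\,dz'\,ds,
\]
which tends to zero. Thus \eqref{eq:local} gives $\liminf\cJ_\eps(u_\eps)\ge\cJ_0(u;O)-C|Du|(\Omega\setminus O)$. It remains to let $O\uparrow\Omega$.
\end{proof}

\subsection{The limsup property}
For an orientation preserving diffeomorphism $\Phi$ of $\overline\cO$, the area formula gives
\begin{equation}\label{eq:area}
\cJ_0(u\circ\Phi^{-1})=\sum_{i<j}\int_{\Sigma_{ij}}\sigma_{ij}\big((\cof D\Phi)\nu_{ij}\big)\,d\cH^{d-1}.
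\end{equation}

\begin{proposition}\label{prop:limsup}
Let $u\in BV(\cO;Z)$ vanish outside $\Omega$. If $K$ is stable, there are $u_\eps\to u$ in $L^1(\Omega)$ with $\limsup\cJ_\eps(u_\eps)\le\cJ_0(u)$. If $u\in\cF$, they can be chosen with masses $m_i$. If $K$ is not stable and $u\in\cF$, there are $u_\eps\to u$ with $\cE^\eps(u_\eps)\to-\infty$.
\end{proposition}
\begin{proof}
Upper $\Gamma$-limits are lower semicontinuous, so we may approximate in stages.

\medskip\noindent\textbf{Step 1: Without the mass constraint.} In model (K), we first push $u$ into a compact subset of $\Omega$ by the flow of a field that points strictly inward on $\partial\Omega$. By \eqref{eq:area}, upper semicontinuity of $\sigma_{ij}$ and Fatou's lemma, a short flow raises $\cJ_0$ arbitrarily little.

In either model, apply Lemma \ref{lem:cover} in $\Omega$. Let $v=u^k$ on $Q^k$ and $v=u$ elsewhere. Let $T_k$ be the middle section of $\tilde Q^k$. Then $\|v-u\|_1+|Dv|(\cO\setminus\bigcup T_k)\le C_u\delta$. Lemma \ref{lem:paste}, with $\delta$-optimal profiles, gives $v_\eps\to v$ such that $\limsup\cJ_\eps(v_\eps)\le\cJ_0(u)+C_u\delta$.

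\medskip\noindent\textbf{Step 2: The masses.} Let $u\in\cF$, and choose a density point $y_i\in\Omega$ of each $E_i$, $0\le i\le N$. Replace $u$ by zero on $Q_r(y_i)$ for $i\ge1$, and on $Q_{4Nr}(y_0)$. This raises $\cJ_0$ by at most $Cr^{d-1}$, and it removes the mass $\theta_ir^d(1+o(1))$ from species $i$.

Fix a small $r$ and apply Step 1 to the modified function, with sufficiently fine approximations. For small $\eps$, the resulting $v_\eps$ vanishes on $Q_{3Nr}(y_0)$, and the mass deficit of species $i$ lies in $(0,2\theta_ir^d)$. We restore the masses exactly by placing $N$ disjoint cubes, with values $\zeta_1,\dots,\zeta_N$ and sides less than $2r$, in $Q_{2Nr}(y_0)$. Their energy is at most $Cr^{d-1}$. Their interaction with $v_\eps$ tends to zero, because the supports are a fixed distance apart and $|K|$ and $\bar G$ have finite first moments. Now let $r\to0$.

\medskip\noindent\textbf{Step 3: Unstable kernels.} Empty the same cubes as in Step 2. In $Q_{4Nr}(y_0)\setminus Q_{3Nr}(y_0)$, choose $n$ parallel $(d-1)$-dimensional cubes of a fixed size. Paste on them a $(0,0,\nu)$-profile of negative energy, which exists by Proposition \ref{prop:sigma}(ii). Then restore the masses as above. The upper limit of the energy is at most $C-c_rn$ with $c_r>0$. Let $n\to\infty$ and then $r\to0$.
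\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:N} and \ref{thm:K}]
Propositions \ref{prop:comp}, \ref{prop:sigma}, \ref{prop:liminf} and \ref{prop:limsup} give Theorem \ref{thm:K}, apart from convexity and the triangle inequalities. They also show that $\cJ_0$ is a $\Gamma$-limit on partitions, so it is lower semicontinuous there. The two remaining properties are the classical necessary conditions for lower semicontinuity \cite{AmB}. They follow by approximating a flat interface by a zigzag and by a thin layer of a third phase, respectively.

With Lemmas \ref{lem:W} and \ref{lem:heat}, the same propositions prove Theorem \ref{thm:N} when \eqref{S} holds, and also when $\lambda\cdot A\lambda>t(\lambda)$ for some $\lambda$. In the remaining case, $W$ has a zero $\zeta_*\notin Z$. Choose $u\in BV(\Omega;Z\cup\{\zeta_*\})$ with masses $m_i$ and equal to $\zeta_*$ on a small cube. Then $u\notin\cF$, but $\cE^\eps(u)$ is bounded by \eqref{eq:Ncomp}. So the $\Gamma$-limit cannot be $+\infty$ at $u$.
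\end{proof}

\section{Applications to cell-cell adhesion: Proof of Theorem \ref{thm:DAH}}

\subsection{Mixing, repulsion and strong attraction}
Let $\alpha>\beta$. The polynomial
\begin{equation}\label{eq:poly}
\gamma^2-(2\beta+D)\gamma+\alpha\beta
\end{equation}
is positive at $\gamma=0$. It is negative at $\gamma=\beta$, because $D>\alpha-\beta$. Its smaller root $\gamma_c$ therefore lies in $(0,\beta)$. Convexity of $s^q$ gives $\gamma_*>(\alpha+\beta)/2$.

For $\lambda=(s,1-s)$, let $R(s)=t(\lambda)-\lambda\cdot A\lambda$. Then $R(0)=R(1)=0$, $R'(1)=2(\gamma-\gamma_*)$ and $R'''>0$. If $\gamma>\gamma_*$, then $R<0$ just below $s=1$, and (iv) follows from Lemma \ref{lem:W} and Theorem \ref{thm:N}. If $\gamma=\gamma_*$, Hermite interpolation gives $R(s)=\frac16s(1-s)^2R'''(s')>0$ for $0<s<1$, with some $s'\in(0,1)$. Since $R$ decreases with $\gamma$, condition \eqref{S} holds exactly when $\gamma\le\gamma_*$. If $\alpha=\beta$, then simply $R=2(\beta-\gamma)s(1-s)$.

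From now on $\alpha\ge\beta$ and \eqref{S} holds. The $\sigma_{ij}$ are then positive and satisfy the triangle inequalities.

\medskip\noindent\textbf{The case $\gamma\le0$.} A $(1,2,\nu)$-profile $U$ splits into the $(1,0,\nu)$-profile $U_1e_1$ and the $(0,2,\nu)$-profile $U_2e_2$. Since $f_m$ is superadditive,
\[
I(U)-I(U_1e_1)-I(U_2e_2)\ge-\gamma\langle U_1\,G*U_2\rangle\ge0.
\]
This proves (i).

\medskip\noindent\textbf{The case $\gamma\ge\beta$.} Given a $(0,1,\nu)$-profile $U$, set
\[
g=(\theta_2-U_1-U_2)_+,\qquad U^-=\zeta_2-ge_2,\qquad U^+=U+ge_2.
\]
Since $\theta_1\ge\theta_2$, $U^-$ is a $(0,2,\nu)$-profile and $U^+$ is a $(2,1,\nu)$-profile. We have $U^-+U^+=U+\zeta_2$. The total densities of $U^-$ and $U^+$ are $\min(\rho,\theta_2)$ and $\max(\rho,\theta_2)$. Hence $F(U^-)+F(U^+)=F(U)+F(\zeta_2)$, and
\[
\tilde g:=e_2\cdot A(U^+-\zeta_2)\ge\beta\big(\max(\rho,\theta_2)-\theta_2\big)\ge0.
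\]
Expanding the quadratic terms gives
\[
I(U)-I(U^-)-I(U^+)=\Big\langle g\tilde g-\frac12\int G(z)\,\delta_zg\,\delta_z\tilde g\,dz\Big\rangle=\langle g\,G*\tilde g\rangle\ge0.
\]
This proves (iii) for $\beta\le\gamma\le\gamma_*$.

\subsection{The phase space}
It remains to treat $0<\gamma<\beta$. Now $A=Q^TQ$ is positive definite, and we work in the phase plane of \cite[Section 5.2]{JM}. Let $m'=m/(m-1)$, $f^*(v)=(v_+/m')^{m'}$ and $v_i(\psi)=Qe_i\cdot\psi-a_i$. By Legendre duality,
\[
h(\psi):=\min_{u\in\R^2_+}\Big(W(u)+\frac12|\psi-Qu|^2\Big)=\frac12|\psi|^2-f^*\big(\max(v_1,v_2)\big).
\]
By the \emph{length} of a path we mean $\int\sqrt{2h}\,|d\psi|$. Let $\psi_i=Q\zeta_i$ and $\cC=Q\R^2_+$.

\begin{lemma}
The number $\sigma_{ij}$ is the infimum of the lengths of paths from $\psi_i$ to $\psi_j$. The infimum is unchanged if the paths must stay in $\cC$.
\end{lemma}
\begin{proof}
For a profile $U$, integration by parts shows that
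\[
I(U)=\min_\psi\Big\langle W(U)+\frac12|\psi-QU|^2+\frac12|\nabla\psi|^2\Big\rangle,
\]
with minimizer $\psi=Q(G*U)$. This minimizer takes values in $\cC$ and tends to $\psi_i$ and $\psi_j$ at the two ends of each line parallel to $\nu$. The integrand is at least $\sqrt{2h(\psi)}\,|\partial_\nu\psi|$. So $I(U)$ is at least the infimum over paths in $\cC$.

Conversely, any path in $\R^2$ can be parametrized on a bounded interval so that $\int h+\frac12|\psi'|^2$ exceeds its length arbitrarily little. Extend it by constants, and let $U$ be a pointwise minimizer in the definition of $h(\psi)$. Then $U$ is a profile and $I(U)\le\int h+\frac12|\psi'|^2$.
\end{proof}

Choose orthonormal coordinates $(x,y)$ in which $Qe_1$ has polar angle $0$ and $Qe_2$ has polar angle $\vartheta\in(0,\pi/2)$. Then $\cos\vartheta=\gamma/\sqrt{\alpha\beta}$. Put
\[
z=x\cos\vartheta+y\sin\vartheta,\qquad w=x\sin\vartheta-y\cos\vartheta,\qquad\text{so that}\quad\cC=\{y\ge0,\ w\ge0\}.
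\]
The well $\psi_1$ has $(x,y)=(x_1,0)$ with $x_1=\theta_1\sqrt\alpha$. The well $\psi_2$ has $(z,w)=(z_2,0)$ with $z_2=\theta_2\sqrt\beta$. For $s\geq 0$ define
\[
b(s)=\Big(s^2-\big(1+\tfrac2{m'}(s-1)\big)_+^{m'}\Big)^{1/2},\qquad b_1(x)=x_1b(x/x_1),\qquad b_2(z)=z_2b(z/z_2).
\]
Then $b_i(s)^2=s^2-2f^*(\sqrt{\alpha_{ii}}\,s-a_i)$, and $b$ vanishes only at $0$ and $1$. In $\cC$ we have
\begin{equation}\label{eq:h}
2h=\min\big(b_1(x)^2+y^2,\ b_2(z)^2+w^2\big).
\end{equation}
The first expression gives the minimum on $H_1=\{v_1\ge v_2\}$, which contains $\psi_1$. The second gives it on $H_2=\{v_2\ge v_1\}$, which contains $\psi_0$ and $\psi_2$.

Let $\kappa=\sqrt{1-2/m}$. We shall use that
\begin{equation}\label{eq:b}
b(s)\le s,\qquad b(s)\le\kappa(1-s)\ \text{ on }[0,1],\qquad b\text{ is increasing on }[1,\infty).
\end{equation}
Indeed, $b^2$ has a double zero at $1$. On $(1-m'/2,\infty)$ its second derivative is increasing and equals $2\kappa^2$ at $1$. On $[0,1-m'/2]$ we have $b(s)=s$, which is increasing.

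\medskip\noindent\textbf{Two strict inequalities.} Let $B(z)=\int_0^zb_2$. The inequality $\sqrt\alpha\,r-a_1\le\sqrt\beta\,r-a_2$ holds at $r=0$. It holds at $r=z_2$ because $b_1(z_2)\ge0=b_2(z_2)$. So it holds on $[0,z_2]$, and therefore $\sqrt{2h(\psi)}\ge b_2(|\psi|)$ for $|\psi|\le z_2$. Equality holds on the segment from $\psi_0$ to $\psi_2$, and $|\psi_1|\ge z_2$. Hence
\[
\sigma_{02}=B(z_2)\le\sigma_{01}<\sigma_{01}+\sigma_{12}.
\]

To see that $\sigma_{12}<\sigma_{01}+\sigma_{02}$, we use the shortcut of \cite{JM}. On a small disc $|\psi|\le\eta$ the metric is $|\psi||d\psi|$, and the complex map $\psi\mapsto\psi^2/2$ makes it Euclidean. Two points of $\cC$ on the boundary circle are thus joined by a path of length at most $\eta^2\sin\vartheta$. Passing through the origin costs at least $\eta^2$.

If $\alpha=\beta$, then $\sigma_{01}=\sigma_{02}$ and the proof is complete.

\subsection{The engulfment threshold}
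Let $\alpha>\beta>\gamma>0$. We must show that $\sigma_{01}=\sigma_{02}+\sigma_{12}$ if and only if $\gamma\ge\gamma_c$.

\medskip\noindent\textbf{Step 1: Paths through the separating line.} Let $L=\{v_1=v_2\}$. In the variables $\psi=Q\phi$, this is the line $(\alpha-\gamma)\phi_1-(\beta-\gamma)\phi_2=a_1-a_2$. Since $a_1>a_2$, the set $L\cap\cC$ is a half-line on which $x,z,w>0$. It starts on the $x$-axis, at a point with $x\le x_1$. All four coordinates $x,y,z,w$ increase strictly along $L$.

Parametrize $L$ by $z$, and let primes denote derivatives along $L$. On $L\cap\cC$ define
\[
S(z)=B(z)+\frac{w^2+y^2}2+\int_x^{x_1}b_1,\qquad X=b_1(x)x',\qquad Y=b_2(z)+ww'+yy'>0.
\]
Take a point of $L\cap\cC$ with $x\le x_1$. The flow $\dot x=b_1(x)$, $\dot y=-y$ carries it to $\psi_1$. By \eqref{eq:h}, the length of this path is at most $y^2/2+\int_x^{x_1}b_1$. If $z<z_2$, the flow $\dot z=-b_2(z)$, $\dot w=-w$ carries the point to $\psi_0$, with length at most $B(z)+w^2/2$. If $z\ge z_2$, the same flow carries it to $\psi_2$, with length at most $B(z)-B(z_2)+w^2/2$. At such points we conclude that
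\begin{equation}\label{eq:upper}
\sigma_{01}\le S(z),\qquad\text{and}\qquad\sigma_{02}+\sigma_{12}\le S(z)\ \text{ if }z\ge z_2.
\end{equation}

\noindent\textbf{Step 2: The sign of $Y-X$.} We claim that on $L\cap\cC$ the difference $Y-X$ has the sign of
\[
\Lambda(z)=b_2(z)+z-2w\cot\vartheta.
\]
Let $p_1=b_1e_x-ye_y$ and $p_2=b_2e_z+we_w$, and let $\tau=\psi'$ be the tangent to $L$. Then $Y-X=(p_2-p_1)\cdot\tau$ and $|p_1|=|p_2|=\sqrt{2h}>0$. The polar angle $\vartheta_L$ of $\tau$ lies in $(0,\vartheta)$. The angle of $p_1$ lies in $[-\pi/2,0]$, and that of $p_2$ in $[\vartheta-\pi/2,\vartheta]$.

Moreover, $p_2=\psi-(z-b_2)e_z$ points into $H_1$, because
\[
p_2\cdot\nabla(v_1-v_2)=a_1-a_2+(z-b_2)\frac{\beta-\gamma}{\sqrt\beta}>0.
\]
So both angles lie in $[-\pi/2,\vartheta_L]$. On this arc, $p\cdot\tau$ and $p\cdot e_y$ both increase strictly with the angle of $p$. Finally, $y=z\sin\vartheta-w\cos\vartheta$ gives $(p_2-p_1)\cdot e_y=\Lambda\sin\vartheta$. This proves the claim.

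\medskip\noindent\textbf{Step 3: The sign of $\Lambda$.} Let $\Delta=\alpha\beta-\gamma^2$. On $L$ we have $\sqrt\Delta\,w=\sqrt\beta(a_1-a_2)+(\beta-\gamma)z$. Also $\cot\vartheta=\gamma/\sqrt\Delta$ and $2(a_1-a_2)=\theta_2D$. Therefore
\[
\frac{\Lambda(z_2s)}{z_2}=b(s)+(1-k_1)s-k_0,\qquad k_1=\frac{2\gamma(\beta-\gamma)}\Delta<\frac{2\gamma}{\beta+\gamma}<1,\qquad k_0=\frac{\gamma D}\Delta.
\]
By \eqref{eq:b}, $\Lambda$ increases strictly to $+\infty$ on $[z_2,\infty)$. At the endpoint of $L\cap\cC$ we have $y=0$, so $\Lambda=b_2-z\le0$ there. Furthermore, $\Delta\,\Lambda(z_2)/z_2$ is exactly the polynomial \eqref{eq:poly}. We now choose a base point $z_*$ on $L\cap\cC$ at which $x\le x_1$.

\emph{Case $\gamma\ge\gamma_c$.} Here $\Lambda(z_2)\le0$, so $\Lambda$ has a unique zero $z_*$ in $[z_2,\infty)$. We show that $\Lambda\le0$ on $[0,z_2]$ as well. Taylor's formula gives
\[
\alpha=\beta(1+qD/\beta)^{1/q}\ge\beta+D-\frac{(q-1)D^2}{2\beta}.
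\]
It follows that $(2\beta+D)^2-4\alpha\beta\le(2q-1)D^2=D^2/\kappa^2$. Since $k_0$ increases with $\gamma$,
\[
k_0\ge\frac{D}{\alpha\beta/\gamma_c-\gamma_c}=\frac D{\sqrt{(2\beta+D)^2-4\alpha\beta}}\ge\kappa.
\]
For $s\in[0,1]$, \eqref{eq:b} gives $\Lambda(z_2s)/z_2\le\kappa(1-s)+(1-k_1)s-k_0$. This affine function is nonpositive at both ends, as required.

Thus $z_*$ belongs to $L\cap\cC$, with $Y\le X$ before it and $Y>X$ after it. At the point where $x=x_1$ we have $X=0<Y$. So $x<x_1$ at $z_*$.

\emph{Case $\gamma<\gamma_c$.} Here $\Lambda(z_2)>0$. Choose $z_*\in(0,z_2)$ such that $\Lambda>0$ on $[z_*,\infty)$. Then $z_*$ belongs to $L\cap\cC$, and $Y>X$ after it. At the point $z=z_2$ of $L$,
\[
\sqrt\alpha\,x-a_1=\sqrt\beta\,z_2-a_2=f_m'(\theta_2)<f_m'(\theta_1)=\sqrt\alpha\,x_1-a_1.
\]
So again $x<x_1$ at $z_*$.

\medskip\noindent\textbf{Step 4: A calibration.} Define two weights on $L$ with values in $[0,1]$. Let $\mu_2=X/Y$ for $z>z_*$, and $\mu_2=1$ elsewhere. Let $\mu_1=\min(1,Y/X)$ on $L\cap\cC\cap\{z<z_*\}$, and $\mu_1=1$ elsewhere. Each of $x,y,z,w$ parametrizes $L$. In each integral below, we regard the weight as a function of the coordinate being integrated. Set
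\[
\Psi=\begin{cases}
\displaystyle\int_0^z\mu_2\,b_2\,d\tilde z+\int_0^w\mu_2\,\tilde w\,d\tilde w&\text{on }H_2\cap\cC,\\[3mm]
\displaystyle S(z_*)-\int_x^{x_1}\mu_1\,b_1\,d\tilde x-\int_0^y\mu_2\,\tilde y\,d\tilde y&\text{on }H_1\cap\cC.
\end{cases}
\]
By \eqref{eq:h}, $|\nabla\Psi|\le\sqrt{2h}$ on each side of $L$. The two expressions agree at the point $z_*$ of $L$, and their difference has derivative $\mu_2Y-\mu_1X$ along $L$. So $\Psi$ is continuous across $L\cap\{z\ge z_*\}$. If $\gamma\ge\gamma_c$, it is continuous on all of $\cC$.

For $\gamma\ge\gamma_c$, it follows from \eqref{eq:upper} that
\[
\sigma_{01}\ge\Psi(\psi_1)-\Psi(\psi_0)=S(z_*)\ge\sigma_{02}+\sigma_{12}.
\]
This completes (iii).

For $\gamma<\gamma_c$, we have $\mu_2<1$ on $(z_*,z_2)$, and so $B(z_*)\le\Psi(\psi_2)<\sigma_{02}$. Consider any path in $\cC$ from $\psi_2$ to $\psi_1$. If it meets $L$ only where $z\ge z_*$, its length is at least $S(z_*)-\Psi(\psi_2)\ge\sigma_{01}-\Psi(\psi_2)$.

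Otherwise, let $(\bar z,\bar w)$ be its point on $L$ with the smallest $z$, so that $\bar z<z_*$. Until the path first meets $L$ it stays in $H_2$, where $\sqrt{2h}\ge w$. At that first meeting $w\ge\bar w$. So the length up to $(\bar z,\bar w)$ is at least $\bar w^2/2$. By Step 1 and the triangle inequality, the rest of the path has length at least $\sigma_{01}-B(\bar z)-\bar w^2/2$. The total is again at least $\sigma_{01}-\Psi(\psi_2)$.

Hence $\sigma_{12}\ge\sigma_{01}-\Psi(\psi_2)>\sigma_{01}-\sigma_{02}$, which completes (ii).\qed

\section{Convergence of the gradient flow}
Throughout this section we assume the hypotheses of Theorem \ref{thm:flow}.

\subsection{Phase separation: Theorem \ref{thm:flow}(i)--(ii)}
We follow \cite[Section 6.1]{JM}, with Proposition \ref{prop:comp} as the source of compactness. By \eqref{eq:diss} and Lemma \ref{lem:trunc}, $u^\eps$ is bounded in $L^\infty(0,T;L^m)$. H\"older's inequality then bounds $j_i^\eps$ in $L^2(0,T;L^{2m/(m+1)})$.

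The continuity equations make $u^\eps$ uniformly $\frac12$-H\"older continuous in time with values in $C^1(\overline\Omega)^*$. So a subsequence converges uniformly in that space to some $u$. If $t_\eps\to t$, Proposition \ref{prop:comp} upgrades the convergence $u^\eps(t_\eps)\to u(t)$ to $L^1$. It also shows that $u(t)\in\cF$ and that $u(t)$ is bounded in $BV$. Hence $u$ is continuous in $L^1$, and (i) follows.

The fluxes converge weakly along a further subsequence, and the continuity equations pass to the limit. Statement (ii) follows from Proposition \ref{prop:liminf} and the weak lower semicontinuity of the convex functional $(u_i,j_i)\mapsto\iint|j_i|^2/u_i$.

\subsection{Uniform differentiability of the energy}
Let $\xi$ be a smooth field tangent to $\partial\Omega$. Extend it to $\R^d$ with compact support and comparable $C^1$ and $C^2$ norms. Let $\Phi_s$ be its flow, and write $u_s=u\circ\Phi_s^{-1}$. Define
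\[
\cJ_\eps'(u;\xi)=\frac1\eps\int_\Omega\big(F(u)-u\cdot\cK_\eps u\big)\dv\xi-u\cdot(\xi\cdot\nabla)\cK_\eps u.
\]
Since $\rho^m+f_m(\rho)=\rho f_m'(\rho)$, the flux identity \eqref{eq:flux} reads
\begin{equation}\label{eq:law}
\int_0^T\!\!\int_\Omega j^\eps\cdot\xi-p^\eps\dv\xi=-\int_0^T\cJ_\eps'(u^\eps;\xi)\,dt.
\end{equation}

\begin{lemma}\label{lem:diff}
We have $|\cJ_\eps'(u;\xi)|\le C\|\xi\|_{C^1}\cJ_\eps(u)$. There is also a function $\omega$, depending only on the data and on a bound for $\|\xi\|_{C^2}$, such that $\omega(s)\to0$ as $s\to0$ and
\[
\big|\cJ_\eps(u_s)-\cJ_\eps(u)-s\cJ_\eps'(u;\xi)\big|\le|s|\,\omega(s)\,\cJ_\eps(u)\qquad\text{for small }|s|.
\]
\end{lemma}
\begin{proof}
Write $J_s=\det D\Phi_s$.

\emph{Model (K).} Change variables in the definition of $\cJ_\eps(u_s)$, differentiate, and use that $K$ is even and symmetric. This shows that the derivative at $s=0$ is $\cJ'_\eps(u;\xi)$.

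By Lemma \ref{lem:transl}, $\|\delta_{\eps z}u\|_2^2\le C\eps(1+|z|)\cJ_\eps(u)$. Since $W\ge0$, it follows that $\eps^{-1}\int|W(u)|\le C\cJ_\eps(u)$. So the potential part $\eps^{-1}\int W(u)J_s$ satisfies both estimates. The nonlocal part is
\[
\mathcal N_K(s)=\frac1{4\eps}\iint\delta_{\eps z}u\cdot K(z_s)\,\delta_{\eps z}u\;J_s(x)J_s(x+\eps z)\,dx\,dz,\qquad z_s=\frac{\Phi_s(x+\eps z)-\Phi_s(x)}\eps.
\]
For $|s|\le1$ we have $|z|/C\le|z_s|\le C|z|$ and $|\partial_sz_s|+|\partial_s^2z_s|\le C|z|$. Differentiating at $s=0$ gives
\[
|\mathcal N_K'(0)|\le C\|\xi\|_{C^1}\|K\|_*\,\mathcal D_\eps^{\rm Id}(u),
\]
which proves the first estimate. This inequality holds for any kernel in place of $K$.

Since $G(z_s)\le G(z/C)$, Lemma \ref{lem:transl} gives $\mathcal D_\eps^{\rm Id}(u_s)\le C\mathcal D_\eps^{\rm Id}(u)\le C\cJ_\eps(u)$. Let $\tilde K\in C_c^\infty$. By the group property of the flow, $|\mathcal N_{K-\tilde K}'(s)|\le C\|K-\tilde K\|_*\cJ_\eps(u)$ for $|s|\le1$. Differentiating twice gives $|\mathcal N_{\tilde K}''(s)|\le C_{\tilde K}\cJ_\eps(u)$. The Taylor remainder of $\mathcal N_K$ is therefore at most
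\[
|s|\big(C\|K-\tilde K\|_*+C_{\tilde K}|s|\big)\cJ_\eps(u).
\]
Since $C_c^\infty$ is dense for $\|\cdot\|_*$, the second estimate follows.

\emph{Model (N).} For a scalar function $g$, let $\mathcal Q(g)=\min_\phi\int_\Omega\eps^{-1}|g-\phi|^2+\eps|\nabla\phi|^2$. If $A$ has eigenvalues $c_k$ and orthonormal eigenvectors $n_k$, then
\[
\cJ_\eps(u)=\frac1\eps\int_\Omega W(u)+\frac12\sum_kc_k\,\mathcal Q(u\cdot n_k).
\]
By Lemma \ref{lem:heat}, $\sum_k\mathcal Q(u\cdot n_k)=\sum_i\mathcal Q(u_i)\le C\cJ_\eps(u)$. Hence also $\eps^{-1}\int|W(u)|\le C\cJ_\eps(u)$, and it suffices to expand $\mathcal Q(g\circ\Phi_s^{-1})$.

After a change of variables, this quantity is the minimum of $\|V\|^2+s\mathcal B(V)+O(s^2)\|V\|^2$. Here $V=(\eps^{-1/2}(g-\phi),\eps^{1/2}\nabla\phi)$ ranges over an affine subspace of $L^2$, and
\[
\mathcal B(V)=\int_\Omega\big(\eps^{-1}|g-\phi|^2+\eps|\nabla\phi|^2\big)\dv\xi-2\eps\,\nabla\phi\cdot D\xi\,\nabla\phi
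\]
is a quadratic form of norm at most $C\|\xi\|_{C^1}$. Let $V_0$ be the minimizer for $s=0$, so that $\|V\|^2=\|V_0\|^2+\|V-V_0\|^2$. Young's inequality then gives
\[
\mathcal Q(g\circ\Phi_s^{-1})=\mathcal Q(g)+s\mathcal B(V_0)+O(s^2)\mathcal Q(g).
\]
Finally, multiply $\phi-\eps^2\Delta\phi=g$ by $\xi\cdot\nabla\phi$ and integrate by parts, as in \cite[Proposition 6.4]{JM}. This gives
\[
\frac12\mathcal B(V_0)=\frac1\eps\int_\Omega\Big(\frac12g^2-g\phi\Big)\dv\xi-g\,\xi\cdot\nabla\phi.
\]
Summing over $k$ identifies the derivative as $\cJ_\eps'(u;\xi)$.
\end{proof}

\begin{lemma}
For $i\neq j$, the function $\sigma_{ij}$ is of class $C^1$ away from the origin.
\end{lemma}
\begin{proof}
In model (N) it is a multiple of the norm. In model (K), let $u$ equal a translate of $u_{ij}^\nu$ on a small cube in $\Omega$ centered on the interface, and zero outside. Let $\xi\in C_c^\infty(\Omega;\R^d)$ have constant gradient $\mathsf M$ near the cube. Apply Lemma \ref{lem:diff} to a recovery sequence for $u$, and Proposition \ref{prop:liminf} to its deformations. We get
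\[
\cJ_0(u_s)+\cJ_0(u_{-s})-2\cJ_0(u)\le o(s)\qquad\text{as }s\downarrow0.
\]
Divide by $s$ and use \eqref{eq:area}. In the limit, each flat face of $u$ contributes its area times the sum of two opposite one-sided directional derivatives of a convex function. Each such sum is nonnegative, so each vanishes.

For the inner face, the direction is $(\operatorname{tr}\mathsf M)\nu-\mathsf M^T\nu$. Since $d\ge2$, this can be any vector. Hence $\sigma_{ij}$ is differentiable at $\nu$, and a differentiable convex function is $C^1$.
\end{proof}

\subsection{The pressure and the evolution law: Theorem \ref{thm:flow}(iii)--(iv)}
By \eqref{eq:law} and Lemma \ref{lem:diff}, $|\iint p^\eps\dv\xi|\le C\|\xi\|_{L^2(0,T;C^1)}$. As in \cite{JM}, take $\xi=\nabla\chi$, where $\chi$ solves the Neumann problem for a given right-hand side with zero mean. Schauder estimates then bound $p^\eps$, minus its mean, in $L^2(0,T;C^s(\overline\Omega)^*)$. This gives (iii). In particular, the left-hand side of \eqref{eq:law} converges to that of \eqref{eq:HS}.

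For (iv), deform at each time $t$ by the flow of $\xi(\cdot,t)$, and set
\[
g_\eps(s)=\int_0^T\cJ_\eps\big(u^\eps(t)_s\big)\,dt,\qquad g_0(s)=\int_0^T\cJ_0\big(u(t)_s\big)\,dt.
\]
By hypothesis, $g_\eps(0)\to g_0(0)$. Proposition \ref{prop:liminf} and Fatou's lemma give $\liminf g_\eps(s)\ge g_0(s)$ for every $s$. By Lemma \ref{lem:diff},
\[
\liminf_{\eps\to0}\ s\,g_\eps'(0)\ge g_0(s)-g_0(0)-C|s|\omega(s),\qquad\text{where }g_\eps'(0)=\int_0^T\cJ_\eps'(u^\eps;\xi)\,dt.
\]
The $\sigma_{ij}$ are $C^1$, and $\cof D\Phi_s=\mathrm{Id}+s(\dv\xi\,\mathrm{Id}-D\xi^T)+O(s^2)$. So by \eqref{eq:area}, $g_0$ is differentiable at $0$, and $-g_0'(0)$ is the right-hand side of \eqref{eq:HS}. Divide the last inequality by $|s|$ and let $s\to0$ from each side. This gives $g_\eps'(0)\to g_0'(0)$, and \eqref{eq:HS} follows.\qed

\end{document}
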